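\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pr}{\par\vspace{2mm}\noindent[{\bf Proof}]\quad}
\newcommand{\prend}{\hfill\rule[-2pt]{3pt}{7pt}\par\vspace{3mm}}
\newcommand{\1}{{\bf 1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CI}{{\cal I}}
\newcommand{\CY}{{\cal Y}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\id}{{\rm id}}
\newcommand{\md}{{\rm mod}}
\newcommand{\bt}{\boxtimes}
\newcommand{\tW}{\widetilde{W}}
\newtheorem{thm}{Theorem}
\newtheorem{prn}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cry}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Rationality of Cyclic Orbifold Models without Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
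The rationality of a cyclic orbifold model is usually deduced from a rigidity
property of its modules. We give a short proof which uses neither rigidity nor
trace functions. A module $W$ is completely reducible as soon as some fusion
product $W\bt\tW$ is completely reducible and maps onto the vacuum module, and
in an orbifold model such a product can be found in the untwisted sector.
This yields Miyamoto's theorem: if $T$ is a rational $C_2$-cofinite vertex
operator algebra of CFT-type with $T'\cong T$, $g$ is an automorphism of finite
order and $T^g$ is $C_2$-cofinite, then $T^g$ is rational and each of its simple
modules lies in a twisted $T$-module. The proof also covers the weaker
hypothesis which Miyamoto allows in place of $T'\cong T$.
\end{abstract}

\section{Introduction}
The purpose of this paper is to give a short proof of the main theorem of
Miyamoto's paper \cite{M2}, the rationality of cyclic orbifold models.
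We fix a vertex operator algebra (VOA) $T$ and an automorphism $g$ of $T$ of
finite order $n$. We put $\zeta=e^{2\pi\sqrt{-1}/n}$ and write $T^{(j)}$ for the
eigenspace of $g$ with eigenvalue $\zeta^j$, where $j\in\Z/n\Z$.
The orbifold model is the subVOA $V=T^g=T^{(0)}$.

Suppose that $V$ is $C_2$-cofinite and of CFT-type. The $V$-modules of finite
length then form a category $\md(V)$ with a fusion product $\bt$. The following
substitute for self-duality comes from \cite{M2}.

\medskip\noindent
Condition I:\quad {\it $V$ is simple, and every nonzero $W\in\md(V)$ admits a
nonzero homomorphism $W\bt\tW\to V$ for some $\tW\in\md(V)$.}

\medskip
We prove the theorem in its general form \cite[Corollary 28]{M2}.

\medskip\noindent
{\bf Theorem \ref{MAIN}}\quad {\it Assume that $T$ is rational and that $V=T^g$
is $C_2$-cofinite, is of CFT-type and satisfies Condition I. Then $V$ is
rational. Each simple $V$-module is a $V$-submodule of a simple $g^k$-twisted
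$T$-module for some $k$.}

\medskip
The statement in the abstract of \cite{M2} is a special case.

\medskip\noindent
{\bf Corollary \ref{SD}}\quad {\it If $T$ is rational and of CFT-type,
$T'\cong T$, and $T^g$ is $C_2$-cofinite, then both conclusions of
Theorem \ref{MAIN} hold.}

\medskip
The earlier proofs known to us have two parts. The easy part induces modules
from $V$ to $T$ and shows that $V$ is projective over itself. The hard part
shows that the simple $V$-modules are rigid or semi-rigid, so that they inherit
projectivity from $V$. Miyamoto \cite{M2}, Carnahan and Miyamoto \cite{CM} and
McRae \cite{Mc2} treat the hard part by modular transformations of two-point
trace functions, following the method of Moore, Seiberg and Huang (see
\cite{H1}). For self-dual $V$ one can now quote instead the rigidity theorem of
Etingof and Penneys \cite{EP}, or the extension of it presented in \cite{Mc3}.
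Combined with the easy part, this is the shortest previous route that we know.
Those theorems are proved by showing that a non-rigid $W$ would give $m!$
linearly independent braids in $\End(W^{\bt m})$, which contradicts a bound on
the growth of this space.

We show that the hard part can be left out. Its place is taken by the following
statement, whose proof is a few lines long.

\medskip\noindent
{\bf Theorem \ref{KEY}}\quad {\it Let $V$ be a simple $C_2$-cofinite VOA of
CFT-type and let $W,\tW\in\md(V)$. If $W\bt\tW$ is completely reducible and
$\Hom_V(W\bt\tW,V)\neq0$, then $W$ is completely reducible.}

\medskip
To apply it, we sort the $V$-modules by a charge in $\Z/n\Z$ which is additive
under fusion. A module of charge $0$ induces to an untwisted $T$-module, and for
this reason it is completely reducible. If $W$ has charge $k$, the module $\tW$
in Condition I can be chosen of charge $-k$. Then $W\bt\tW$ has charge $0$, and
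Theorem \ref{KEY} finishes the proof.

The argument behind Theorem \ref{KEY} is the one used by Serre \cite[\S2]{Se}
for his converse theorem on semisimple tensor products of group
representations. Our contribution is to observe that it applies to fusion
products before any dual objects are known to exist, and that the untwisted
sector supplies its hypotheses. The material on simple currents and charges is
essentially known; see \cite{DM}, \cite[\S6]{M2}, \cite[\S4]{CM} and \cite{CKL}.
The charge itself goes back to Schellekens and Yankielowicz \cite{SY}. We prove
all of this material that we need. What we quote is collected in Section 2, and
none of it involves rationality or rigidity.

We neither use nor reprove the results of \cite{M2} on flatness, semi-rigidity
and $S$-transformations. We also mention, without using it, that the
$C_2$-cofiniteness of $T^g$ is now known whenever $T$ is simple, $C_2$-cofinite
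and of CFT-type \cite{M3}. For arbitrary finite groups, $C_2$-cofiniteness is
due to Riesen \cite{Ri}, and McRae \cite{Mc1} reduced rationality to the cyclic
case treated here.

After the preliminaries in Section 2, we define the charge in Section 3.
Theorem \ref{KEY} is proved in Section 4 and Theorem \ref{MAIN} in Section 5.

\section{Preliminary results}
\subsection{Notation}
Our conventions are those of \cite{LL}, with $Y(v,z)=\sum_m v_mz^{-m-1}$.
A VOA $V$ is of CFT-type if $V=\bigoplus_{m\geq0}V_m$ and $V_0=\C\1$. It is
$C_2$-cofinite if the vectors $u_{-2}v$ span a subspace of finite codimension.
It is rational if every $\N$-gradable weak module is completely reducible, that
is, a direct sum of simple modules. For any VOA, the submodule of a weak module
generated by a vector $w$ is spanned by the vectors $v_mw$
(\cite{DM}, \cite[Proposition 4.5.6]{LL}).

Let $\md(V)$ be the category of weak $V$-modules which are direct sums of
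finite-dimensional generalized eigenspaces of $L(0)$, with eigenvalues bounded
below in each coset of $\Z$. These modules are $\N$-gradable. On a simple one
$L(0)$ is diagonalizable, because its eigenvectors span a submodule. We write
$W'$ for the contragredient of $W$, and $\CI\binom{C}{A\;B}$ for the space of
(logarithmic) intertwining operators. Skew symmetry and adjoints give
isomorphisms
\begin{equation}\label{SYM}
\CI\binom{C}{B\;\,A}\cong\CI\binom{C}{A\;\,B}\cong\CI\binom{B'}{A\;\,C'}
\end{equation}
for $A,B,C\in\md(V)$ \cite[Part II]{HLZ}. A {\it section} of a homomorphism $f$
is a homomorphism $s$ with $fs=\id$.

\subsection{Fusion products}
\begin{prn}\label{TC}
Let $V$ be a $C_2$-cofinite VOA of CFT-type.\\
{\rm (1) (\cite[Lemma 2.4, Theorem 2.7]{M1}, \cite[\S\S3--4]{H2})}
Every finitely generated weak $V$-module belongs to $\md(V)$, and every object
of $\md(V)$ has finite length.\\
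{\rm (2) (\cite[\S4]{H2}, \cite{HLZ})}
$\md(V)$ is a braided monoidal category with unit $V$, and its product $\bt$ is
bilinear on homomorphisms. There are intertwining operators
$\CY_{A,B}\in\CI\binom{A\bt B}{A\;\,B}$ such that $h\mapsto h\CY_{A,B}$ is a
bijection $\Hom_V(A\bt B,C)\to\CI\binom{C}{A\;B}$ for all $C\in\md(V)$, and
\begin{equation}\label{FUN}
(f_1\bt f_2)\CY_{A_1,A_2}(a_1,z)a_2=\CY_{B_1,B_2}(f_1a_1,z)f_2a_2
\end{equation}
for $f_i\in\Hom_V(A_i,B_i)$ and $a_i\in A_i$.
\end{prn}

Thus $\md(V)$ and $\bt$ agree with those of \cite{M2}.

If $f:A\to B$ is surjective, then so are $\id_X\bt f$ and $f\bt\id_X$. Indeed,
if $h(\id_X\bt f)=0$, then $h\CY_{X,B}=0$ by (\ref{FUN}), and so $h=0$. The other
case is the same.

As Mac Lane's coherence theorem permits, we omit the associativity and unit
isomorphisms from the notation. We write $R_{A,B}:A\bt B\to B\bt A$ for the
braiding and $M_{A,B}=R_{B,A}R_{A,B}$ for the monodromy. The monodromy is natural
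in $A$ and $B$, and $M_{V,B}=\id_B$. The hexagon axioms give
\begin{align}
M_{A,B\bt C}&=(R_{B,A}\bt\id_C)(\id_B\bt M_{A,C})(R_{A,B}\bt\id_C),
\label{HEX1}\\
M_{A\bt B,C}&=(\id_A\bt R_{C,B})(M_{A,C}\bt\id_B)(\id_A\bt R_{B,C}).
\label{HEX2}
\end{align}

\subsection{Extensions and twisted modules}
Let $V=T^g$ be $C_2$-cofinite and of CFT-type. Since $V$ contains the Virasoro
element of $T$, we have $T\in\md(V)$. Let $\mu:T\bt T\to T$ be the homomorphism
for which $\mu\CY_{T,T}$ is the vertex operator of $T$. The next proposition
translates the Jacobi identity into the language of fusion products.

\begin{prn}\label{EXT}
{\rm (1)} We have $\mu(\mu\bt\id_T)=\mu(\id_T\bt\mu)$ and $\mu R_{T,T}=\mu$, and
$\mu$ restricts to the identity on $V\bt T=T$ and on $T\bt V=T$.\\
{\rm (2)} Let $U\in\md(V)$, and let $\mu_U:T\bt U\to U$ be a homomorphism which
restricts to the identity on $V\bt U=U$ and satisfies
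$$\mu_U(\mu\bt\id_U)=\mu_U(\id_T\bt\mu_U),\qquad
\mu_U(g^k\bt\id_U)M_{T,U}=\mu_U.$$
Then $\mu_U\CY_{T,U}$ makes $U$ a $g^k$-twisted $T$-module (on which $L(0)$ need
not be diagonalizable), extending the action of $V$.
\end{prn}

Part (1) and the case $k=0$ of (2) are \cite[Theorems 3.2 and 3.4]{HKL}.
For general $k$, part (2) is the comparison of the two definitions of a twisted
module at the beginning of \cite[\S4.2]{Mc1}, whose sign convention we follow.
The proof of rationality needs only $k=0$.

\section{Orbifold model}
In this section $T$ is rational, and $V=T^g$ is $C_2$-cofinite and of CFT-type.
We put $J=T^{(1)}$.

\subsection{Simple currents}
\begin{lmm}\label{EIG}
Each $T^{(j)}$ is a (nonzero) simple $V$-module, and
$\mu:T^{(i)}\bt T^{(j)}\to T^{(i+j)}$ is surjective for all $i,j$.
\end{lmm}

\pr
Let $0\neq t\in T^{(j)}$. The vectors $a_mt$ with $a\in T$, $m\in\Z$ span a
nonzero $g$-stable $T$-submodule $I$ of $T$. Since $T$ is rational, there is a
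$T$-linear projection $p$ of $T$ onto $I$. Replacing $p$ by
$\frac1n\sum_{r=0}^{n-1}g^rpg^{-r}$, we may assume that $p$ commutes with $g$.
Then $p(\1)\in V_0=\C\1$, and $p(a)=a_{-1}p(\1)$ shows that $p$ is a scalar.
Hence $I=T$. Taking eigenspaces of $g$, we get
\begin{equation}\label{SPAN}
T^{(i+j)}={\rm span}\{a_mt\mid a\in T^{(i)},\ m\in\Z\}\qquad\mbox{for all }i.
\end{equation}
In particular, the set of $j$ with $T^{(j)}\neq0$ is closed under subtraction.
It is therefore a subgroup of $\Z/n\Z$, and it is the whole group because $g$ has
order $n$. Now (\ref{SPAN}) gives the surjectivity, and its case $i=0$ gives the
simplicity.
\prend

The next proof is the standard one for strongly graded rings (cf.\ \cite{Da}).

\begin{lmm}\label{SC}
The functor $J\bt-$ is an equivalence of $\md(V)$ with itself, and
$\mu:J\bt T^{(j)}\to T^{(j+1)}$ is an isomorphism for every $j$.
\end{lmm}

\pr
Put $Q=T^{(-1)}$ and $E=J\bt Q$. Let $e:J\bt Q\to V$ and $\bar e:Q\bt J\to V$ be
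the restrictions of $\mu$. On $J\bt Q\bt J$ and $Q\bt J\bt Q$, the associativity
of $\mu$ reads $e\bt\id_J=\id_J\bt\bar e$ and $\bar e\bt\id_Q=\id_Q\bt e$. Hence
$$e\bt\id_E=\id_J\bt\bar e\bt\id_Q=\id_E\bt e.$$
For the inclusion $\epsilon:K\to E$ of $K=\Ker(e)$, it follows that
$$\epsilon\,(e\bt\id_K)=(e\bt\id_E)(\id_E\bt\epsilon)=\id_E\bt(e\epsilon)=0.$$
But $e$ is surjective by Lemma \ref{EIG}, and therefore so is
$e\bt\id_K:E\bt K\to K$. Thus $K=0$ and $Q\bt J\cong J\bt Q\cong V$, so
$J\bt-$ is an equivalence with inverse $Q\bt-$. In particular $J\bt T^{(j)}$ is
simple, and its surjection onto $T^{(j+1)}$ is an isomorphism.
\prend

\subsection{Charges and induced modules}
By Lemma \ref{SC}, each $W\in\md(V)$ has a unique endomorphism $\chi_W$ such
that
$$M_{J,W}=\id_J\bt\chi_W.$$

\begin{lmm}\label{CHI}
For $A,B,W\in\md(V)$, the following hold.\\
{\rm (1)} $f\chi_A=\chi_Bf$ for every $f\in\Hom_V(A,B)$.\\
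{\rm (2)} $\chi_{A\bt B}=\chi_A\bt\chi_B$.\\
{\rm (3)} $\chi_T=\id_T$ and $\chi_V=\id_V$.\\
{\rm (4)} $M_{T^{(j)},W}=\id_{T^{(j)}}\bt\chi_W^j$ for all integers $j\geq0$.
In particular, $\chi_W^n=\id_W$.
\end{lmm}

\pr
(1) follows from the naturality of $M_{J,-}$, since $J\bt-$ is faithful.

(2) By (\ref{HEX1}),
$M_{J,A\bt B}=M_{J,A}\bt\chi_B=\id_J\bt\chi_A\bt\chi_B$.

(3) On $J\bt T$ we have $\mu M_{J,T}=\mu$ by Proposition \ref{EXT}(1), and $\mu$
is injective there by Lemma \ref{SC}. So $\chi_T=\id_T$, and $\chi_V=\id_V$ by (1).

(4) By (\ref{HEX2}) and the naturality of $R$,
$$M_{J\bt A,W}=\id_J\bt\bigl(R_{W,A}(\chi_W\bt\id_A)R_{A,W}\bigr)
=\id_J\bt\bigl((\id_A\bt\chi_W)M_{A,W}\bigr).$$
Take $A=T^{(j)}$. Since $J\bt T^{(j)}\cong T^{(j+1)}$ and $M_{V,W}=\id_W$, the
formula follows by induction on $j$. For $j=n$ it says $\id_W=\chi_W^n$.
\prend

\begin{dfn}
A module $W\in\md(V)$ has {\bf charge} $k\in\Z/n\Z$ if $\chi_W=\zeta^{-k}\id_W$.
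\end{dfn}

By Lemma \ref{CHI}, every $W\in\md(V)$ is the direct sum of the eigenspaces of
$\chi_W$, and these are submodules of charges $0,\ldots,n-1$. Charges add under
$\bt$, the modules $T$ and $V$ have charge $0$, and every homomorphism between
modules of different charges is zero.

\begin{prn}\label{IND}
If $W$ has charge $k$, then $T\bt W$ is a $g^k$-twisted $T$-module. If
$f:A\to B$ is a homomorphism of $V$-modules of charge $k$, then $\id_T\bt f$ is
a homomorphism of $g^k$-twisted $T$-modules.
\end{prn}

\pr
Put $U=T\bt W$ and $\mu_U=\mu\bt\id_W$. The unit and associativity conditions in
Proposition \ref{EXT}(2) follow from those for $\mu$. As $U$ has charge $k$,
Lemma \ref{CHI}(4) shows that $M_{T,U}$ acts on $T^{(j)}\bt U$ as $\zeta^{-jk}$,
while $g^k\bt\id_U$ acts there as $\zeta^{jk}$. Hence
$(g^k\bt\id_U)M_{T,U}=\id$, and Proposition \ref{EXT}(2) applies. The second
assertion follows from (\ref{FUN}) and the identity
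$(\id_T\bt f)(\mu\bt\id_A)=(\mu\bt\id_B)(\id_T\bt\id_T\bt f)$.
\prend

\section{Key Theorem}
Here $V$ may be any $C_2$-cofinite VOA of CFT-type. We adapt the splitting
argument of \cite[\S2]{Se}.

\begin{lmm}\label{SPL}
Let $f:A\to B$ be a homomorphism in $\md(V)$, and let $E\in\md(V)$ have a direct
summand isomorphic to $V$. If $\id_E\bt f$ has a section, then so does $f$.
\end{lmm}

\pr
Choose $\iota:V\to E$ and $\pi:E\to V$ with $\pi\iota=\id_V$, and let $s$ be a
section of $\id_E\bt f$. Then $(\pi\bt\id_A)\,s\,(\iota\bt\id_B):B\to A$ is a
section of $f$, because
$$f\,(\pi\bt\id_A)\,s\,(\iota\bt\id_B)
=(\pi\bt\id_B)(\id_E\bt f)\,s\,(\iota\bt\id_B)=(\pi\iota)\bt\id_B=\id_B.$$
\prend

\begin{thm}\label{KEY}
Let $V$ be a simple $C_2$-cofinite VOA of CFT-type and let $W,\tW\in\md(V)$.
If $W\bt\tW$ is completely reducible and $\Hom_V(W\bt\tW,V)\neq0$, then $W$ is
completely reducible.
\end{thm}

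\pr
The completely reducible module $E=W\bt\tW$ maps onto the simple module $V$, so
it has a direct summand isomorphic to $V$. Let $N$ be a submodule of $W$ and
$f:W\to W/N$ the quotient map. The map $\id_{\tW}\bt f$ is surjective and its
domain $\tW\bt W\cong E$ is completely reducible, so it has a section $s$. Then
$\id_W\bt s$ is a section of $\id_W\bt\id_{\tW}\bt f=\id_E\bt f$. By
Lemma \ref{SPL}, $f$ has a section. Hence every submodule of $W$ is a direct
summand.
\prend

\section{Rationality of the orbifold model}
\begin{thm}\label{MAIN}
Assume that $T$ is rational and that $V=T^g$ is $C_2$-cofinite, is of CFT-type
and satisfies Condition I. Then $V$ is rational. Each simple $V$-module is a
$V$-submodule of a simple $g^k$-twisted $T$-module for some $k$.
\end{thm}

\pr
First let $A\in\md(V)$ have charge $0$, and let $f:A\to A/N$ be the quotient map
for a submodule $N$. By Proposition \ref{IND}, $\id_T\bt f$ is a surjection of
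$\N$-gradable untwisted $T$-modules. It has a section because $T$ is rational.
Since $V$ is a direct summand of $T$, Lemma \ref{SPL} gives a section of $f$.
Thus every module of charge $0$ is completely reducible.

Next let $W\neq0$ have charge $k$. Condition I gives $\tW$ and a nonzero
homomorphism $W\bt\tW\to V$. Replacing $\tW$ by a suitable eigenspace of
$\chi_{\tW}$, we may assume that $\tW$ has a charge $l$. Then $W\bt\tW$ has
charge $k+l$ and admits a nonzero homomorphism to $V$, so $k+l=0$. By the first
paragraph $W\bt\tW$ is completely reducible, and by Theorem \ref{KEY} so is $W$.

It follows that every object of $\md(V)$ is completely reducible. A weak
$V$-module is the sum of its finitely generated submodules, which lie in
$\md(V)$ by Proposition \ref{TC}(1). It is therefore a sum, and hence a direct
sum, of simple modules from $\md(V)$. In particular, $V$ is rational.

Finally, a simple $V$-module $W$ has some charge $k$, and $W=V\bt W$ is a
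$V$-submodule of the $g^k$-twisted $T$-module $T\bt W$ of Proposition \ref{IND}.
This module has finite length over $V$, so it has a composition series as a
twisted $T$-module. One of the factors, say $U$, has $W$ as a composition factor
over $V$. As $U$ is completely reducible over $V$, the module $W$ embeds in $U$,
and $L(0)$ is diagonalizable on $U$.
\prend

\begin{cry}\label{SD}
If $T$ is rational and of CFT-type, $T'\cong T$, and $T^g$ is $C_2$-cofinite,
then both conclusions of Theorem \ref{MAIN} hold.
\end{cry}

\pr
The VOA $V=T^g$ is of CFT-type, and it is simple by Lemma \ref{EIG}. An
isomorphism $T\to T'=\bigoplus_j(T^{(j)})'$ sends $\1$ into $(T')_0=(V')_0$. It
therefore embeds $V$ in $V'$, and $V\cong V'$ because their weight spaces have
the same dimensions. For $0\neq W\in\md(V)$, (\ref{SYM}) now gives
$$\Hom_V(W\bt W',V)\cong\CI\binom{V'}{W\;\,W'}\cong\CI\binom{W}{V\;\,W}.$$
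The last space contains the vertex operator of the module $W$, which is not
zero. So Condition I holds with $\tW=W'$.
\prend

\end{document}
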